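\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheoremstyle{prenum}{\topsep}{\topsep}{\slshape}{0pt}{\bfseries}{.}{ }
  {\thmnumber{#2}\thmname{ #1}\thmnote{ (#3)}}
\theoremstyle{prenum}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\etal}{{\em et al.~}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\title{Earliest Fractional Revival in the Hamming Scheme\\ and in Cubelike Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has balanced fractional revival if its continuous-time quantum walk splits a vertex state evenly between that vertex and one other.
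We show that, for all large $n$, the earliest time at which this happens in a connected graph of the Hamming scheme $\HH(n,2)$ is exactly $\pi/2^{\lfloor n/4\rfloor+1}$, and we list the graphs that attain it.
The main step is a structure theorem: revival before time $2^{-n^{9/10}}$ forces the set of distances of the graph to be periodic, with a short period.
For cubelike graphs we determine, in every dimension, all possible values of the two parameters that govern the times and amplitudes of revival.
The proofs use $2$-adic interpolation and Fourier analysis.
\end{abstract}

\section{Introduction}

A continuous-time quantum walk describes how a single excitation moves through a network of spins. Since the work of Bose \cite{bose}, such walks have been studied as a means of transporting quantum states.

Fractional revival occurs when an excitation placed at one vertex is later supported on that vertex and one other. If the two amplitudes have equal modulus, the revival is balanced and the two spins are maximally entangled. Genest \etal \cite{gvz} studied this phenomenon in weighted paths.

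Chan \etal \cite{cctvz} showed that revival in an association scheme is governed by two integers $g$ and $h$. The first revival is at time $2\pi/gh$, and $h$ determines the amplitudes. Their main result \cite[Proposition 4.6]{cctvz} is a system of binomial congruences that holds exactly when a union of distance graphs in $\HH(n,2)$ has balanced revival at time $\pi/2^k$. They proved that $k$ is at most the largest distance in the union, and for each $k\ge4$ they found a solution with $n=(2^{k-1}+1)2^{k+2}+3$. This leaves the largest possible $k$ between about $\frac12\log_2 n$ and $n$. They also asked for an extension to other cubelike graphs.

Criteria for revival in abelian Cayley graphs were later given by Wang \etal \cite{wwl} and by Cao and Luo \cite{cl}. The latter proved that $gh$ divides the number of vertices, and built cubelike examples from bent and semi-bent functions. For perfect state transfer, Chan \cite{chan} reached time $\pi/2^k$ in $\HH(2^{k+2}-8,2)$. Tan \etal \cite{tfc} showed that a connected cubelike graph of dimension $n$ needs time at least $\pi/2^{\lfloor n/2\rfloor}$, and that this is attained for odd $n$.

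In this work we find the optimal times. Our main result (Theorem~\ref{thm:main}) is that the largest $k$ in $\HH(n,2)$ is
\[
k=\lfloor n/4\rfloor+1 .
\]
This value is attained for every $n\ge4$, and it is the maximum for all sufficiently large $n$. For instance, time $\pi/16$ is reached at $n=12$, where the construction of \cite{cctvz} uses $n=579$. For large $n$ we also list every graph with $k\ge n/8+8$, and we find the best exponential rate for every other revival angle (Theorem~\ref{thm:angles}).

The upper bounds come from Theorem~\ref{thm:structure}, which shows that a highly divisible spectrum forces a periodic set of distances. This is a $2$-adic relative of the problem of von zur Gathen and Roche \cite{gr} on the degrees of symmetric Boolean functions, recently advanced by Sun and Wang \cite{sw}. In that problem the high differences of a $01$-sequence vanish, whereas here they are only divisible by powers of $2$. Like Sun and Wang, we pass through a short linear recurrence. They obtain it from Hankel determinants, and we obtain it from $2$-adic interpolation.

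We begin with general cubelike graphs, where the answer is complete. Theorem~\ref{thm:cubelike} lists all triples $(n,g,h)$ with $h\ge2$. In particular, powers of two $g,h\ge4$ occur in dimension $n$ if and only if
\[
2gh\max\{g,h\}\le 2^n .
\]

\section{Preliminaries}

All graphs are simple and unweighted. We write $\one_S$ and $\one_x$ for characteristic vectors, $[\,\cdot\,]$ for the indicator of a condition, and $\nu$ for the $2$-adic valuation on $\QQ$, with $\nu(0)=\infty$.

Let $X$ have adjacency matrix $A$. It has {\em fractional revival} from $x$ to $y\neq x$ at time $\tau>0$ if
\[
\exp(-\ii\tau A)\one_x=\alpha\one_x+\beta\one_y,\qquad \beta\ne0 .
\]
The revival is {\em balanced} if $|\alpha|=|\beta|$, and it is {\em perfect state transfer} if $\alpha=0$.

A {\em cubelike graph of dimension $n$} is a Cayley graph of $\ZZ_2^n$ with a connection set $S\not\ni0$. Put $\widehat f(u)=\sum_x f(x)(-1)^{u\cdot x}$. The eigenvalues of the graph are $\theta_u=\widehat{\one_S}(u)$. Fix $z\ne0$ and assume $S\not\subseteq\{z\}$. Following \cite{cctvz}, define $g$ and $h$ by
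\[
g=\gcd\{\theta_u-\theta_{u'}\},\qquad gh=\gcd\{\theta_u-\theta_{u'}: u\cdot z=u'\cdot z\}.
\]
We call $(g,h)$ the {\em type} of $X$ (at $z$).

Choose $u_0$ with $u_0\cdot z=1$. All eigenvalues have the parity of $|S|$, so $c=(\theta_0+\theta_{u_0})/2$ and $\lambda=(\theta_0-\theta_{u_0})/2$ are integers. The function
\begin{equation}\label{eq:Phi}
\Phi=\one_S-c\one_0-\lambda\one_z
\end{equation}
has all its Fourier coefficients divisible by $gh$. The next lemma collects standard facts; see \cite[Theorems 3.3 and 3.5]{cctvz} and \cite{cl}.

\begin{lemma}\label{lem:basic}
Let $X$ be a cubelike graph of dimension $n$ and type $(g,h)$.
\begin{enumerate}[(a)]
\item The product $gh$ divides $2^n$. Equality holds only for the complete graph, of type $(2^n,1)$, and the cocktail party graph, of type $(2,2^{n-1})$. In all other cases the complement of $X$ has the same type as $X$.
\item If $h\ge2$, then $2\lambda=\mu g$ with $\mu$ odd. Revival from $0$ to $z$ occurs exactly at the times $2\pi t/gh$, where $t$ is a positive integer not divisible by $h$, and then $|\alpha|=|\cos(\pi\mu t/h)|$.
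\item Perfect state transfer from $0$ to $z$ occurs if and only if $h\ge2$, at the odd multiples of $\pi/g$. Balanced revival occurs if and only if $h\ge4$, at the odd multiples of $\pi/2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fourier inversion of $\Phi$ at a point of $S\setminus\{z\}$ shows that $gh$ divides $2^n$. If $gh=2^n$, inversion shows that all values of $\Phi$ have the same parity, so $S$ contains every point other than $0$ and $z$. The complement has eigenvalues $2^n[u=0]-1-\theta_u$, which gives the rest of (a).

Next, $g=\gcd(2\lambda,gh)$, so $\mu$ is odd when $h\ge2$. Revival at time $\tau$ means that $\exp(-\ii\tau\theta_u)=\alpha+\beta(-1)^{u\cdot z}$ for all $u$, with $\beta\neq0$. This holds exactly when $\tau gh\in2\pi\ZZ$ and $\tau g\notin2\pi\ZZ$, and then $|\alpha|=|\cos\tau\lambda|$. This proves (b), and (c) follows.
\end{proof}

A graph or its complement is connected. So by (a), requiring connectedness never changes the set of types that occur below.

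\section{Cubelike Graphs}

We first derive two inequalities. The second uses the second-moment argument familiar from divisible codes.

\begin{lemma}\label{lem:bounds}
If a cubelike graph of dimension $n$ has type $(g,h)$ with $g\ge4$ and $h\ge2$, then
\[
gh^2\le2^{n-1}\qquad\text{and}\qquad g\big((g-1)(h-1)+1\big)\le2^{n-1}.
\]
\end{lemma}

\begin{proof}
Put $q=gh$ and $f=\one_S$. By Lemma~\ref{lem:basic}, $q$ divides $2^{n-1}$ and $\lambda=\mu g/2$ is even. Write $\widehat\Phi=q\varphi$, where $\varphi$ is integer-valued.

The function $\Phi^2-\Phi$ vanishes outside $\{0,z\}$. Its value at $z$ is $\rho=\lambda(\lambda\pm1)$, so $\nu(2\rho)=\nu(g)$. For $u\ne0$ we have
\[
\widehat{\Phi^2}(u)=2^{-n}q^2\sum_{w}\varphi(w)\varphi(u+w)\in2^{1-n}q^2\ZZ,
\]
since the terms for $w$ and $u+w$ are equal. Also $\widehat\Phi(u)\in q\ZZ\subseteq2^{1-n}q^2\ZZ$. Subtracting the transforms of $\Phi^2-\Phi$ at two nonzero points with different values of $u\cdot z$ gives $2\rho\in2^{1-n}q^2\ZZ$. Hence $g\ge2^{1-n}g^2h^2$, which is the first inequality.

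For an integer $t$, let $\|t\|$ be its distance to $q\ZZ$, and put $\psi(t)=\|t\|(q-\|t\|)$. The function $x(q-x)$ is increasing and concave on $[0,q/2]$, so $\psi(t-t')\le\psi(t)+\psi(t')$. If $y\equiv r\pmod q$ with $0\le r<q$, then $(y-r)(y-r+q)\ge0$. Averaging shows that a family of integers with mean zero, all congruent to $t$ modulo $q$, has mean square at least $\psi(t)$.

Let $x$ run over representatives of the $2^{n-1}-1$ nonzero cosets of $\{0,z\}$. We use the two families
\begin{align*}
\theta_u+f(z)&=\sum_x\big(f(x)-f(x+z)\big)(-1)^{u\cdot x}&&(u\cdot z=1),\\
\theta_u+1-f(z)-2^{n-1}[u=0]&=\sum_x\big(f(x)+f(x+z)-1\big)(-1)^{u\cdot x}&&(u\cdot z=0).
\end{align*}
Each has mean zero and is constant modulo $q$, and the two residues differ by $\mu g\pm1$. For each $x$, one of the two coefficients is $\pm1$ and the other is $0$. By orthogonality, the two mean squares add up to $2^{n-1}-1$. Since $\mu$ is odd, $\|\mu g\pm1\|\ge g-1$. Therefore
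\[
2^{n-1}-1\ge\psi(\mu g\pm1)\ge(g-1)(gh-g+1),
\]
which rearranges to the second inequality.
\end{proof}

For $p:\ZZ_2^m\to\ZZ_2$, let $W_p$ be the Fourier transform of $(-1)^p$. The first construction below is modelled on Denniston's maximal arcs \cite{denniston}, and the second on Dillon's use of spreads \cite{dillon}.

\begin{lemma}\label{lem:walsh}
Let $a,b\ge1$ and $m=\max\{2a+b,\,a+2b\}$. There is a function $p:\ZZ_2^m\to\ZZ_2$ with $p(0)=0$ such that every value of $W_p$ is congruent to $-2^a$ modulo $2^{a+b}$.
\end{lemma}

\begin{proof}
Suppose $b\le a$. Let $Y$ be an additive subgroup of $\FF_{2^a}$ of order $2^b$. On $\FF_{2^a}\times\FF_{2^a}\times Y$ put $p(x,x',y)=\Tr(xx'/y)$ for $y\ne0$, and $p(x,x',0)=0$. Consider the character $(-1)^{\Tr(ux+u'x')}\chi(y)$. Summing over $x$ and $x'$ first, we find that the corresponding value of $W_p$ is
\[
2^{2a}[u=u'=0]+2^a\sum_{y\in Y\setminus\{0\}}(-1)^{\Tr(uu'y)}\chi(y).
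\]
The last sum is a character sum over $Y$ with the term $y=0$ omitted, so it is $-1$ modulo $2^b$.

Suppose $b>a$. Let $V_0,\ldots,V_{2^b}$ be the one-dimensional $\FF_{2^b}$-subspaces of $\FF_{2^b}^2\cong\ZZ_2^{2b}$. Give each $V_i$ a label $(\omega_i,\epsilon_i)\in\ZZ_2^a\times\ZZ_2$ as follows. Use $(\omega,0)$ once for every $\omega\in\ZZ_2^a$, and use $(0,0)$ once more. Label half of the remaining $2^b-2^a$ subspaces $(0,0)$, and the other half $(0,1)$. On $\ZZ_2^{2b}\times\ZZ_2^a$ put $p(0,y)=0$, and $p(x,y)=\omega_i\cdot y+\epsilon_i$ for $x\in V_i\setminus\{0\}$. Every character sums to $-1$ modulo $2^b$ over $V_i\setminus\{0\}$, so
\[
W_p(u,\omega)\equiv2^a\Big([\omega=0]-\sum_{i:\,\omega_i=\omega}(-1)^{\epsilon_i}\Big)=-2^a\pmod{2^{a+b}}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cubelike}
Let $a,b\ge1$. There is a connected cubelike graph of dimension $n$ and type $(2^a,2^b)$ if and only if $n\ge n_{a,b}$, where
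\[
n_{a,b}=\begin{cases}
b+1&\text{if $a=1$,}\\
2a+1&\text{if $a\ge2$ and $b=1$,}\\
a+b+\max\{a,b\}+1&\text{if $a,b\ge2$.}
\end{cases}
\]
\end{theorem}

\begin{proof}
We prove necessity without assuming connectedness. For $a=1$ it follows from Lemma~\ref{lem:basic}(a). For $a\ge2$ and $b=1$, Lemma~\ref{lem:bounds} gives $g^2\le2^{n-1}$. For $a,b\ge2$ we have $(g-1)(h-1)>gh/2$, so that lemma gives $g^2h<2^n$ and $gh^2<2^n$.

For sufficiency, note first that a type with $gh<2^n$ persists in dimension $n+1$. Indeed, take a subspace $V\le\ZZ_2^n$ of order $2gh$. Replace $S$ by $(S\times\{0\})\cup(V\times\{1\})$, and $z$ by $(z,0)$. The eigenvalues are unchanged modulo $2gh$, so the type is unchanged.

Let $a=1$. For $n=b+1$, take the cocktail party graph. For $n=b+2$, take $S=\{z\}\cup(\ZZ_2^n\setminus V)$, where $V=w^\perp$ is a hyperplane containing $z$. Its eigenvalues are $(-1)^{u\cdot z}+2^{n-1}([u=0]-[u=w])$, so its type is $(2,2^b)$. Larger $n$ follow from the previous paragraph.

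Let $a\ge2$ and $m=n_{a,b}-1$, so that $m\ge a+b$. If $b\ge2$, take $p$ from Lemma~\ref{lem:walsh}. If $b=1$, take the bent function $p(x,x')=x\cdot x'$ on $\ZZ_2^a\times\ZZ_2^a$, for which $W_p=\pm2^a$. Put $S=p^{-1}(1)\times\ZZ_2$ and $z=(0,1)$. Then
\[
\theta_{(u,0)}=2^m[u=0]-W_p(u)\equiv2^a\pmod{2^{a+b}},\qquad\theta_{(u,1)}=0 .
\]
So $g=2^a$ and $2^b$ divides $h$. Since $n_{a,b+1}>n_{a,b}$, necessity forces $h=2^b$. Larger $n$ follow as before.
\end{proof}

Lemma~\ref{lem:basic}(c) turns this into a statement about times. The second part sharpens the bound of \cite{tfc} in even dimension.

\begin{corollary}\label{cor:cubelike}
For $k\ge3$, some connected cubelike graph of dimension $n$ has balanced revival at time $\pi/2^k$ if and only if $n\ge2k+1$. For $k\ge2$, the same condition is necessary and sufficient for perfect state transfer at time $\pi/2^k$.\qed
\end{corollary}

\section{Hamming Scheme}

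For $R\subseteq\{1,\ldots,n\}$, let $X_R$ be the graph on $\ZZ_2^n$ in which two words are adjacent when their Hamming distance lies in $R$. We always assume $R\not\subseteq\{n\}$, which excludes the empty graph and the perfect matching, and we call the $X_R$ the {\em graphs in $\HH(n,2)$}. Coordinate permutations are automorphisms, so revival from $0$ can only be to the all-ones word. We take this word as $z$.

Let $\Delta$ be the forward difference operator. For $0\le x,d\le n-1$, put
\[
F(x)=[x+1\in R],\qquad D_d=\Delta^dF(0),\qquad w_d=\nu(D_d)+n-d .
\]
The following is a variant of \cite[Lemma 4.2]{cctvz}.

\begin{lemma}\label{lem:w}
The type of $X_R$ is given by $\nu(g)=\min_{d\le n-1}w_d$ and $\nu(gh)=\min_{d\le n-2}w_d$.
\end{lemma}

\begin{proof}
Define a linear functional on polynomials by $\Lambda(x^r)=[r\in R]$. By the generating function of the Krawtchouk polynomials, the eigenvalue $\theta_s$ belonging to words of weight $s$ is $\Lambda((1+x)^{n-s}(1-x)^s)$. Hence
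\begin{align*}
\theta_s-\theta_{s+1}&=2\Lambda\big(x(1+x)^{n-1-s}(1-x)^s\big),\\
\theta_s-\theta_{s+2}&=4\Lambda\big(x(1+x)^{n-2-s}(1-x)^s\big).
\end{align*}
Writing $1+x=(x-1)+2$ gives a triangular change of basis over $\ZZ$, with diagonal entries $\pm1$, between the polynomials $(1+x)^{m-s}(1-x)^s$ and the polynomials $2^{m-d}(x-1)^d$, for $0\le s,d\le m$. Take $m=n-1$ and $m=n-2$, and use $\Lambda(x(x-1)^d)=D_d$.
\end{proof}

\subsection{Periodic Unions}

Let $\delta$ be the largest $d\le n-1$ with $D_d$ odd, and let $c_d\in\{0,1\}$ be the parity of $D_d$. By Newton's formula,
\begin{equation}\label{eq:anf}
F(x)\equiv\sum_{d=0}^{\delta}c_d\binom xd\pmod2 .
\end{equation}
If $\delta=0$, then $X_R$ is complete. If $\delta=n-1$, then $g=2$. So $1\le\delta\le n-2$ whenever $g\ge4$ and $h\ge2$.

For $\delta\ge1$, let $e$ be the power of two with $e\le\delta<2e$. We use \eqref{eq:anf} to extend $F$ to a $01$-valued function on all $x\ge0$. By Lucas' theorem it has period $2e$. The next lemma is a refinement, for this setting, of Wilson's lemma on periodic functions \cite{wilson}.

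\begin{lemma}\label{lem:wilson}
For all $d\ge0$ we have $\nu(D_d)\ge\lceil(d-\delta)/e\rceil$. Equality holds if $d\ge\delta$ and $d\equiv\delta\pmod e$.
\end{lemma}

\begin{proof}
Write $\kappa(d)=\lceil(d-\delta)/e\rceil$. For $d<2e$ the claims follow from the definition of $\delta$. For $d\ge2e$, the identity $(1+\Delta)^{2e}F=F$ gives
\begin{equation}\label{eq:rec}
D_d=-\sum_{i=1}^{2e-1}\binom{2e}{i}D_{d-i}.
\end{equation}
We argue by induction. The coefficient for $i=e$ has valuation $1$, and $\kappa(d-e)=\kappa(d)-1$. Every other coefficient is divisible by $4$, and $\kappa(d-i)\ge\kappa(d)-2$. This proves the inequality. If $d\equiv\delta\pmod e$, then $\kappa(d-i)\ge\kappa(d)-1$ for all $i<2e$. So the term $i=e$ is the only one of valuation $\kappa(d)$.
\end{proof}

\begin{proposition}\label{prop:periodic}
Suppose $1\le\delta\le n-2$. Write $n-1=d_0+t$, where $d_0=\delta+je$, $j\ge0$ and $1\le t\le e$. Then
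\begin{equation}\label{eq:wd}
w_{d_0}=j+t+1,\qquad w_d\ge w_{d_0}\ \ (d<d_0),\qquad w_d\ge j+1+n-d\ \ (d>d_0).
\end{equation}
If $h\ge2$, then
\begin{equation}\label{eq:gh}
h\le2^{t-1}\le2^{e-1}\qquad\text{and}\qquad \frac ne-1\le\nu(g)<\nu(gh)<\frac ne+e .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:wilson} gives \eqref{eq:wd}, because $\kappa(d)-d$ is non-increasing. If $h\ge2$, then Lemma~\ref{lem:w} gives $\nu(g)=w_{n-1}\ge j+2$ and $\nu(gh)\le w_{d_0}=j+t+1$. Finally, $n/e-3\le j<n/e-1$.
\end{proof}

When $e$ is comparable to $n$, the bound $\nu(gh)<n/e+e$ says little. Our next task is to rule out large $e$.

\subsection{Early Revival Forces a Short Period}

For $H:\{0,\ldots,N-1\}\to\QQ$ and distinct points $x_0,\ldots,x_d$, the divided difference of order $d$ is
\[
H[x_0,\ldots,x_d]=\sum_{i}\frac{H(x_i)}{\prod_{l\ne i}(x_i-x_l)} .
\]
In particular $H[0,\ldots,d]=\Delta^dH(0)/d!$. We use two facts.
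\begin{enumerate}[(D1)]
\item If all values of $H$ have $\nu\ge0$, then $\nu(H[0,\ldots,d])\ge-\nu(d!)\ge-d$.
\item If $\gamma$ is non-decreasing and $\nu(H[0,\ldots,d])\ge\gamma(d)$ for all $d$, then every divided difference of $H$ of order $d$ has valuation at least $\gamma(d)$.
\end{enumerate}
For (D2), write $H(x)=\sum_iH[0,\ldots,i]\,x(x-1)\cdots(x-i+1)$. The divided differences of an integer polynomial at integer points are integers, and they vanish when the order exceeds the degree.

For real $K>0$, let $\LL(N,K)$ be the set of functions $H:\{0,\ldots,N-1\}\to\ZZ$ all of whose divided differences satisfy
\[
\nu(H[x_0,\ldots,x_d])\ge d-2(N-K).
\]
Put $H_0(y)=H(2y)$ and $H_1(y)=H(2y+1)$. The next lemma says that passing to either half preserves the ratio $K/N$, and that the ratio improves on one half if the other vanishes. The way we iterate this is inspired by Ar{\i}kan's channel polarization \cite{arikan}.

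\begin{lemma}\label{lem:split}
Let $H:\{0,\ldots,2L-1\}\to\ZZ$.
\begin{enumerate}[(a)]
\item If $\nu(H[0,\ldots,d])\ge K-2L$ for all $d$, then $H_0,H_1\in\LL(L,K/2)$. The hypothesis holds whenever $H\in\LL(2L,K)$.
\item If $H\in\LL(2L,K)$ and $H_0=0$, then $H_1\in\LL(L,2K/3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A divided difference of $H_0$ or $H_1$ of order $d$ is $2^d$ times one of $H$. By (D2) its valuation is at least $d+K-2L$, as required. If $H\in\LL(2L,K)$, the hypothesis follows by averaging the bounds $d-2(2L-K)$ and $-d$.

(b) Let $\Pi(y)=\prod_{i=0}^{L-1}(2y+1-2i)$ and $Q=H_1/\Pi$. The values of $\Pi$ are odd, so (D1) gives $\nu(Q[0,\ldots,d])\ge-d$. Since $H$ vanishes at the even points, the formula for divided differences gives
\[
Q[0,\ldots,d]=2^d\,H[0,2,\ldots,2L-2,\,1,3,\ldots,2d+1].
\]
The divided difference on the right has order $L+d$, so $\nu(Q[0,\ldots,d])\ge2d-3L+2K$. Combine the two lower bounds with weights $1/3$ and $2/3$ to get
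\[
\nu(Q[0,\ldots,d])\ge d-2(L-2K/3).
\]
By (D2), this bound holds for all divided differences of $Q$ of order $d$. The coefficient of $y^l$ in $\Pi$ is divisible by $2^l$ for every $l$, so the divided differences of $\Pi$ of order $l$ are divisible by $2^l$. The claim now follows from Leibniz's rule
\[
H_1[y_0,\ldots,y_d]=\sum_{l=0}^d\Pi[y_0,\ldots,y_l]\,Q[y_l,\ldots,y_d].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unique}
Let $N=2^\ell L$ with integers $\ell\ge0$ and $L\ge1$, and let $K>0$. There is a set $I\subseteq\{0,\ldots,N-1\}$ with
\[
|I|\le L\Big(\frac{2N}{K}\Big)^3\Big(\frac{91}{64}\Big)^{\ell}
\]
such that every $H\in\LL(N,K)$ with $\max|H|<2^{2L}$ that vanishes on $I$ is zero.
\end{lemma}

\begin{proof}
We use induction on $\ell$, with $L$ fixed. Let $\ell=0$. If $K<2L$, take all $L$ points. If $K\ge2L$, the case $d=0$ of the definition shows that all values of $H$ are divisible by $2^{2L}$, so we may take $I=\emptyset$.

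For $\ell\ge1$, let $I'$ and $I''$ be the sets for $(N/2,K/2)$ and $(N/2,2K/3)$, and put $I=2I'\cup(2I''+1)$. If $H$ vanishes on $I$, then $H_0=0$ by Lemma~\ref{lem:split}(a), and then $H_1=0$ by Lemma~\ref{lem:split}(b). The bound on $|I|$ holds because $1+(3/4)^3=91/64$.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $n$ be sufficiently large. If $X_R$ has $g\ge4$, $h\ge2$ and $\nu(gh)\ge n^{9/10}$, then $e<2n^{1/10}$. Thus $R$ is a union of residue classes modulo $2e$, intersected with $\{1,\ldots,n\}$, for a power of two $e<2n^{1/10}$ that satisfies \eqref{eq:gh}.
\end{theorem}

\begin{proof}
Put $K=n^{9/10}$ and $E=n-K$. By Lemma~\ref{lem:w},
\begin{equation}\label{eq:div}
\nu(D_d)\ge d-E\qquad(0\le d\le n-2).
\end{equation}
Since $1\le\delta\le n-2$, this gives $\delta\le E$.

Let $M=\lfloor K/8\rfloor$, and choose $\ell$ with $K/32<2^\ell\le K/16$. Let $N=2^{\ell+1}L$ be the largest multiple of $2^{\ell+1}$ not exceeding $n-1-M$. For large $n$,
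\[
E\le N-K/2,\qquad 4n^{1/10}\le L\le16n^{1/10},\qquad M+1<2^{2L}.
\]

For $p_0,\ldots,p_M\in\{0,\pm1\}$, consider the function
\[
H(x)=\sum_{i=0}^Mp_iF(x+i)\qquad(0\le x<N).
\]
For $d<N$, the difference $\Delta^dH(0)$ is an integer combination of $D_d,\ldots,D_{d+M}$, and $d+M\le n-2$. By \eqref{eq:div} its valuation is at least $d-E$. Hence $\nu(H[0,\ldots,d])\ge-E\ge K/2-N$, and Lemma~\ref{lem:split}(a) shows that $H_0,H_1\in\LL(N/2,K/4)$. Also $\max|H|\le M+1$.

Apply Lemma~\ref{lem:unique} to both halves. We obtain a set $I$, independent of the $p_i$, such that $H=0$ whenever $H$ vanishes on $I$. Since $91/64<2^{0.51}$,
\[
|I|\le2L\,(4N/K)^3\,K^{0.51}\le2048\,n^{0.859}.
\]
The $2^{M+1}$ choices with all $p_i\in\{0,1\}$ give at most $(M+2)^{|I|}$ different restrictions to $I$. For large $n$ this number is less than $2^{M+1}$, so two of the restrictions coincide. Subtracting, we find $p_i\in\{0,\pm1\}$, not all zero, for which $H=0$.

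Write $\sum_ip_i(1+\Delta)^i=\sum_{i=0}^Mq_i\Delta^i$. The leading nonzero coefficient is $\pm1$, so there is a least index $i_0$ with $q_{i_0}$ odd. Suppose $\delta\ge i_0$. Since $\delta\le E<N$, we have
\[
0=\Delta^{\delta-i_0}H(0)=\sum_{i=0}^Mq_iD_{\delta-i_0+i}.
\]
Here $q_i$ is even for $i<i_0$, and $D_{\delta-i_0+i}$ is even for $i>i_0$. The remaining term is odd, a contradiction.

Therefore $e\le\delta<M\le K/8$. Now \eqref{eq:gh} gives $K<n/e+K/8$, so $e<\frac87n^{1/10}$.
\end{proof}

The hypothesis $g\ge4$ only concerns the distance $n$. Adding or removing that distance leaves $gh$ unchanged and changes the parity of $D_{n-1}$. So, for large $n$, the set $R\setminus\{n\}$ has a period less than $4n^{1/10}$ on $\{1,\ldots,n-1\}$ whenever $X_R$ has any revival before time $2^{-n^{9/10}}$.

\subsection{Balanced Revival}

We now solve the congruences of \cite[Proposition 4.6]{cctvz} for sets of period at most $8$. Recall that $R$ is determined by the bits $c_0,\ldots,c_\delta$ in \eqref{eq:anf}.

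\begin{proposition}\label{prop:eight}
Suppose $1\le\delta\le\min\{7,n-2\}$. Then $X_R$ has balanced revival if and only if $\delta\ge4$ and, for some integer $j\ge0$, one of the following holds.
\begin{enumerate}[(i)]
\item $n=\delta+4j+5$ and $c_{\delta-1}=0$.
\item $n=\delta+4j+4$ and $c_{\delta-1}=1$. In addition, $c_2\equiv j+1\pmod2$ if $\delta\in\{4,5\}$, and $c_{\delta-2}\equiv j\pmod2$ if $\delta\in\{6,7\}$.
\end{enumerate}
In both cases balanced revival first occurs at time $\pi/2^{j+3}$.
\end{proposition}

\begin{proof}
By \eqref{eq:gh}, $h\ge4$ requires $e=4$ and $t\in\{3,4\}$, which we now assume. By Lemma~\ref{lem:wilson} we may define, for $i\ge0$, the residues modulo $2$
\[
\sigma_i=D_{\delta+4i+3}/2^{i+1},\qquad\rho_i=D_{\delta+4i+2}/2^{i+1}.
\]
By Lemma~\ref{lem:w}, $h\ge4$ means that $w_d\ge w_{n-1}+2$ for all $d\le n-2$. By \eqref{eq:wd}, $w_d\ge j+4$ for all $d\le n-3$.

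If $t=4$, then $w_{n-1}=j+2$ by Lemma~\ref{lem:wilson}. So $h\ge4$ exactly when $w_{n-2}\ge j+4$, that is, when $\sigma_j=0$. If $t=3$, then $w_{d_0}=j+4$. So $h\ge4$ exactly when $w_{n-1}=j+2$ and $w_{n-2}\ge j+4$, that is, when $\sigma_j=1$ and $\rho_j=0$. In both cases $g=2^{j+2}$.

It remains to compute $\sigma_j$ and $\rho_j$. For $d\ge8$, equation \eqref{eq:rec} reads
\[
-D_d=70D_{d-4}+28(D_{d-2}+D_{d-6})+56(D_{d-3}+D_{d-5})+8(D_{d-1}+D_{d-7}).
\]
Let $i\ge1$, and reduce modulo $2^{i+2}$ using Lemma~\ref{lem:wilson}. For $d=\delta+4i+3$, only $70D_{d-4}$ can survive. For $d=\delta+4i+2$ there is also the term $28D_{d-6}$, whose valuation is exactly $i+1$. Thus $\sigma_i=\sigma_{i-1}$ and $\rho_i=\rho_{i-1}+1$.

The same recurrence gives $D_d\equiv2D_{d-4}\pmod4$ for $d\ge8$. Hence $\sigma_0=c_{\delta-1}$ for $\delta\ge5$, and $\rho_0=c_{\delta-2}$ for $\delta\ge6$.

For $\delta\le5$, put $G(x)=F(x+4)-F(x)$. Then $G(x)\equiv c_4+c_5x\pmod2$, and $G(x)$ equals $1-2F(x)$ when it is odd and $0$ otherwise. Expanding the differences gives
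\[
D_7\equiv G(0)+G(1)+G(2)+G(3),\qquad D_6\equiv-G(0)+2G(1)+G(2)\pmod4 .
\]
Also $c_2\equiv F(0)+F(2)$ and $c_3\equiv F(0)+\cdots+F(3)$ modulo $2$. For $\delta=4$ we get $\sigma_0=c_3$ and $\rho_0=c_2+1$. For $\delta=5$ and $c_4=1$ we get $\rho_0=c_2+1$. Substituting these values gives (i) and (ii).
\end{proof}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item For every $n\ge4$, some connected graph in $\HH(n,2)$ has balanced revival at time $\pi/2^{\lfloor n/4\rfloor+1}$.
\item For all sufficiently large $n$, no graph in $\HH(n,2)$ has balanced revival at an earlier time. More precisely, for $k\ge n/8+8$, the graphs with balanced revival at time $\pi/2^k$ are exactly those of Proposition~\ref{prop:eight} with $j=k-3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $4\le n\le7$, use the cocktail party graph. For $n\ge8$, Proposition~\ref{prop:eight} applies to the following graphs with $j=\lfloor n/4\rfloor-2$. Take the complement if the graph is disconnected.
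\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|c|}
\hline
$n$ & $F(x)\bmod2$ & residues of $R$ modulo $8$ & case\\
\hline
$0\bmod8$ & $\binom x4+\binom x3+\binom x2$ & $0,3,5,6$ & (ii)\\
$4\bmod8$ & $\binom x4+\binom x3$ & $4,5,6,7$ & (ii)\\
$1\bmod4$ & $\binom x4$ & $0,5,6,7$ & (i)\\
$2\bmod4$ & $\binom x5$ & $0,6$ & (i)\\
$3\bmod4$ & $\binom x6$ & $0,7$ & (i)\\
\hline
\end{tabular}
\end{center}

(b) By Lemma~\ref{lem:basic}(c), the first balanced revival in any graph is at a time of the form $\pi/2^k$, and balanced revival at that time means that $g=2^{k-1}$ and $h\ge4$. Suppose $k\ge n/8+8$. Theorem~\ref{thm:structure} gives $e<2n^{1/10}$, and \eqref{eq:gh} gives $e\ge4$. If $e\ge8$, then $k<n/e+e\le n/8+8$, a contradiction. So $e=4$ and Proposition~\ref{prop:eight} applies. In both of its cases $n\ge4j+8$, so $k=j+3\le\lfloor n/4\rfloor+1$.
\end{proof}

For example, $R=\{4,5,6,7,12\}$ gives balanced revival at time $\pi/16$ in $\HH(12,2)$. Comparing with Corollary~\ref{cor:cubelike}, we see that the Hamming scheme needs about twice the dimension of a general cubelike graph to reach a given time of balanced revival.

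\subsection{Other Angles}

For perfect state transfer the Hamming scheme is as fast as any cubelike graph, and no assumption that $n$ is large is needed.

\begin{corollary}
For every $n\ge5$, the earliest time of perfect state transfer in a graph in $\HH(n,2)$ is $\pi/2^{\lfloor(n-1)/2\rfloor}$.
\end{corollary}

\begin{proof}
Take $F(x)\equiv\binom x\delta$, with $\delta=2$ for odd $n$ and $\delta=3$ for even $n$. Then $e=t=2$. By Lemma~\ref{lem:wilson} and \eqref{eq:wd}, $\nu(g)=j+2=\lfloor(n-1)/2\rfloor$ and $h=2$. Corollary~\ref{cor:cubelike} shows that this is optimal.
\end{proof}

By Lemma~\ref{lem:basic}(b), revival with $|\alpha|=\cos(\pi/2^b)$ occurs exactly when $h\ge2^b$, and only at odd multiples of $2\pi/(2^bg)$. So its speed is governed by $g$.

\begin{theorem}\label{thm:angles}
Fix $b\ge1$, and let $e_b$ be the least power of two greater than $b$. For all sufficiently large $n$, every graph in $\HH(n,2)$ with $h\ge2^b$ satisfies $\nu(g)<n/e_b+e_b$. For infinitely many $n$, the graph with $R=\{r:r\equiv e_b\pmod{2e_b}\}$ has $\nu(g)=n/e_b-1$ and $h=2^{e_b-1}\ge2^b$.
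\end{theorem}

\begin{proof}
If $\nu(g)\ge n/e_b+e_b$, then Theorem~\ref{thm:structure} applies. It gives $e_b\le e<2n^{1/10}$, and so $\nu(g)<n/e+e\le n/e_b+e_b$, a contradiction.

For the construction, put $e=e_b$ and $F(x)=[x\equiv e-1\pmod{2e}]$. Then $\delta=2e-1$, and
\[
2eD_d=\sum_{\omega^{2e}=1}\omega^{1-e}(\omega-1)^d .
\]
Let $\xi$ be a primitive $2e$-th root of unity, so that $\eta=(\xi-1)^e/2$ is a unit of $\ZZ[\xi]$. Let $J$ be any sufficiently large multiple of the order of $\eta$ modulo $2^e$, and put $n=e(J+1)$.

If $\omega^e=1$, then $4$ divides $(\omega-1)^e$ in $\ZZ[\xi]$. So, with $\Tr$ the trace from $\QQ(\xi)$ to $\QQ$, we have for $0\le i<e$
\[
2eD_{eJ+i}\equiv2^J\Tr\big(\eta^J\xi^{1-e}(\xi-1)^i\big)\pmod{4^J}.
\]
Now $\Tr(1)=e$, and $\Tr(\xi^m)=0$ for $0<|m|<e$. Hence all traces of elements of $\ZZ[\xi]$ are divisible by $e$, and $\Tr(\xi^{1-e}(\xi-1)^i)=e\,[i=e-1]$. Since $\eta^J\equiv1\pmod{2^e}$, we obtain
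\[
D_{eJ+i}\equiv2^{J-1}[i=e-1]\pmod{2^{J+e-1}}.
\]
Thus $w_{n-1}=J$, and $w_d>J+e-1$ for $eJ\le d\le n-2$. In Proposition~\ref{prop:periodic} we have $j=J-2$, $t=e$ and $d_0=eJ-1$, so the minimum of $w_d$ over $d\le d_0$ is $J+e-1$. By Lemma~\ref{lem:w}, the type is $(2^J,2^{e-1})$.
\end{proof}

\section{Conclusion}

We have determined all revival parameters $(g,h)$ of cubelike graphs in every dimension, and the earliest time of balanced revival in $\HH(n,2)$ for large $n$. In the Hamming scheme, very early revival comes only from periodic sets of distances, and smaller revival angles require longer periods.

The threshold for $n$ in Theorems~\ref{thm:structure} and~\ref{thm:main}(b) is effective but very large. Below it we have only the general bound of Corollary~\ref{cor:cubelike}. We leave the following questions open.
\begin{enumerate}[(1)]
\item Is $\pi/2^{\lfloor n/4\rfloor+1}$ the earliest time of balanced revival in $\HH(n,2)$ for every $n\ge4$?
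\item Does early revival still force a short period if the exponent $9/10$ in Theorem~\ref{thm:structure} is replaced by any exponent greater than $1/2$?
\item For fixed $b\ge3$, which dimensions $n$ attain the rate in Theorem~\ref{thm:angles}?
\end{enumerate}

\end{document}
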